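\documentclass{llncs}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Gs}{{\cal G}_{\Sigma,\Delta,\pi}}
\newcommand{\Dr}{{\cal D}^r_{\Sigma,\Delta,\pi}}
\newcommand{\port}{\!:\!}
\newcommand{\step}[1]{\par\noindent$[\textrm{#1}]$}

\begin{document}
\title{Causal is localizable, by intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the structure theorem of Arrighi and Dowek: a graph
dynamics is causal if and only if it is induced by a local rule. Our rule sends
a disk to the intersection of the images of all the graphs that have this disk.
Its definition involves neither antecedents nor causality, and each axiom of
local rules follows in a line or two. In particular, there is no need to study
how antecedents behave under renaming. The theorem is obtained in its original
generality, with infinite graphs, arbitrary sets of states, and creation and
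deletion of vertices. The same rule turns out to be the largest one of its
radius, and to work at every radius at which some rule does.\\
{\bf Keywords.} {\em Causal graph dynamics, Cellular automata, Port graphs,
Local rules, Structure theorem.}
\end{abstract}

\section{Introduction}

\noindent {\em A question.} A network whose states and links evolve together
can be described from above, as a function $F$ on graphs under which
information travels at bounded speed. It can also be described from below, by a
rule $f$ that turns each small disk into a small graph, these pieces being then
glued together. The main theorem of Arrighi and Dowek \cite[Theorem 1]{AD}
states that the two descriptions, called causal and localizable, are
equivalent. Most of the work lies in extracting $f$ from $F$. The pieces must
be small, agree with one another, cover the image, and respect two axioms about
vertex names. Which part of the image should a given disk be asked to produce?

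\smallskip
\noindent {\em Two approaches.} The answer of \cite{AD} is to select the
descendants of the centre. Each image vertex $x$ has a set $a(x)$ of
antecedents, and a disk $D$ of centre $v$ is sent to the part of $F(D)$ that
surrounds $a^{-1}(v)$. Since this rule mentions $a$, its behaviour under a
renaming $R$ rests on a separate `codynamics' identity $R\circ a=a\circ R'$,
followed by a computation with the inverse relation $a^{-1}$. One must also
show that the selected part of $F(D)$ does occur in the image of the whole
graph. Arrighi, Martiel and Nesme \cite{AMN} prove a counterpart of the theorem
for connected pointed graphs modulo isomorphism with finite sets of states.
They too keep track of descendants, by means of an algebra of paths.

The second answer is to select nothing and take $f(D)=F(D)$. Maignan and
Spicher \cite{MS} show that this is a local rule for $F$ when $F$ is
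localizable and monotonic for graph inclusion. For the equivalence with
causality they rely on \cite{AD}. The categorical analogue of Razavi and Schalk
\cite{RS} likewise assumes that the update is a functor. In general this answer
fails, because $F$ reacts to the artificial border made by cutting out the
disk. {\em Our purpose is to treat every causal dynamics with a rule that is
nearly as plain as $F(D)$.}

\smallskip
\noindent {\em Third way.} We let the disk produce everything that is certain
once the disk is known:
$$f(D)=\bigcap\,\{F(H)\mid \textrm{$D$ is a disk of $H$}\}.$$
Keeping what holds in all completions of some partial data is an old idea. It
underlies certain answers in databases \cite{IL}. Closest to us, it defines the
`fine transition function' of a cellular automaton, which Fernandez, Maignan
and Spicher \cite{FMS} characterize as a right Kan extension of the global
function. {\em What this paper adds is that, over time-varying graphs, such an
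intersection proves the structure theorem almost by inspection.} The pieces lie
in the image by definition. They inherit the symmetry of $F$ because bijections
commute with intersections. They are small and use names properly because
$f(D)\subseteq F(D)$. For the converse implication we keep the idea of
\cite{AD}, and merge its two arguments into one identity.

\smallskip
\noindent {\em This paper.} Section \ref{sec:dyn} and the beginning of Section
\ref{sec:causal} recall the definitions of \cite{AD}. The proof is in
Subsection \ref{subsec:main}, and relies on no outside result. Section
\ref{sec:opt}, which the proof does not need, shows that the radii obtained
cannot be improved. Section \ref{sec:summary} compares the proof with the
original one.

\section{Graph dynamics}\label{sec:dyn}

\subsection{Graphs}

Let $V$ be an uncountable set of names, $\pi$ a natural number, and
$\Sigma,\Delta$ arbitrary sets. The {\em ports} of a name $u$ are
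$u\port 1,\ldots,u\port\pi$.

\begin{definition}[Graph]
A {\em graph} $G$ consists of a finite or countable set $V(G)\subseteq V$ of
vertices, a partial function $\sigma$ from vertices to $\Sigma$, and a partial
function $\delta$ from ordered pairs of ports of vertices to $\Delta$. The
pairs on which $\delta$ is defined are the {\em edges}, and no port may occur
twice among them. Graphs form the set $\Gs$.
\end{definition}

We regard $G$ as one set with three sorts of elements: its vertices, the pairs
$(u,\sigma(u))$ and the pairs $(e,\delta(e))$. As in \cite{MS}, inclusion,
union and intersection then have their usual meaning. The intersection of a
non-empty family of graphs is a graph. The letters $u,v,w,x$ always stand for
names, so that $v\in G$ means $v\in V(G)$. Distances are measured along edges,
ignoring orientation.

\begin{definition}[Induced subgraph, disk]
For $U\subseteq V$, the graph $G_U$ consists of the vertices of $G$ that lie in
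$U$ with their states, the edges that touch them with their states, and the
remaining endpoints of these edges without states. For $v\in G$, the {\em disk}
$G^r_v$ is $G_U$ pointed at its {\em centre} $v$, where $U$ is the ball of
radius $r$ around $v$. Disks of radius $r$ form the set $\Dr$.
\end{definition}

We write $G_x$ for $G_{\{x\}}$, so that $G=\bigcup_{x\in G}G_x$. When a disk is
used as a graph, its pointer is dropped. The vertices of $G^r_v$ are those at
distance at most $r+1$ from $v$. Hence there are at most $N=(\pi+1)^{r+1}$ of
them, and $u\in G^r_v$ is equivalent to $v\in G^r_u$. Moreover, for any graph
$K$,
\begin{equation}\label{eq:cut}
G^r_u\subseteq K\subseteq G\quad\Rightarrow\quad K^r_u=G^r_u.
\end{equation}
Indeed $K$ and $G$ have the same paths of length at most $r$ from $u$, hence
the same ball, and they give the vertices of this ball the same states and
edges.

\subsection{Dynamics}

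An {\em isomorphism} is a bijection $R$ of $V$. It acts on graphs and disks by
renaming. This action commutes with unions and intersections, and satisfies
$R(G^r_v)=(RG)^r_{R(v)}$.

\begin{definition}[Dynamics]
A function $F$ from $\Gs$, or from $\Dr$, to $\Gs$ is a {\em dynamics} if it
satisfies:
\begin{itemize}
\item[(i)] {\em Conjugacy.} Each isomorphism $R$ has a {\em conjugate}, that is
an isomorphism $R'$ with $F\circ R=R'\circ F$.
\item[(ii)] {\em Freshness.} If the images $F(G^{(i)})$ of a non-empty family
have a vertex in common, then so do the $G^{(i)}$.
\end{itemize}
\end{definition}

\section{Causal and localizable dynamics}\label{sec:causal}

Throughout this section $F$ is a dynamics from $\Gs$ to $\Gs$.

\subsection{Causal dynamics}

\begin{definition}[Antecedents]
The set of {\em antecedents} of a name $x$ is
$$a(x)=\{v\in V\mid \textrm{$v\in G$ for every $G$ such that $x\in F(G)$}\}.$$
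\end{definition}

Freshness, applied to the family of all graphs whose image contains $x$, gives
\begin{equation}\label{eq:ante}
x\in F(G)\quad\Rightarrow\quad\emptyset\neq a(x)\subseteq V(G).
\end{equation}
We shall need nothing else about antecedents.

\begin{definition}[Causality]
$F$ is {\em causal} if for some radius $r$ and bound $b$ it satisfies:
\begin{itemize}
\item[(i)] {\em Uniform continuity.} If $v\in a(x)$ and $G^r_v=H^r_v$, then
$F(G)_x=F(H)_x$.
\item[(ii)] {\em Boundedness.} Each vertex of a graph $G$ is an antecedent of
at most $b$ vertices of $F(G)$.
\end{itemize}
\end{definition}

In (i), $v$ is a vertex of $G$ and of $H$. Allowing it to be absent from both
would change nothing, since $F(G)_x$ and $F(H)_x$ are then empty by
(\ref{eq:ante}).

\subsection{Localizable dynamics}

Two graphs are {\em consistent} if their union is a graph.\footnote{In
\cite{AD} consistency is spelt out as a list of agreements on states and edges.
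Either formulation may be used below: the pieces we construct lie in a common
graph, and the pieces we are given have the graph $F(G)$ as their union.}

\begin{definition}[Local rule]
A {\em local rule} of radius $r$ is a dynamics $f$ from $\Dr$ to $\Gs$ which is
\begin{itemize}
\item {\em consistent}: $f(G^r_u)$ and $f(G^r_v)$ are consistent for all $G$
and $u,v\in G$;
\item {\em bounded}: for some $b$, every $f(D)$ has at most $b$ vertices.
\end{itemize}
\end{definition}

\begin{definition}[Localizable dynamics]
A function $f$ from $\Dr$ to $\Gs$ {\em induces} $F$ if
$F(G)=\bigcup_{v\in G}f(G^r_v)$ for all $G$. We call $F$ {\em localizable} if
some local rule induces it.
\end{definition}

\subsection{An example}

\noindent {\em Counting ports.} Take $\pi=2$ and $\Sigma=\{0,1,2\}$. Let $F$
keep the vertices and edges, and write on each vertex the number of its
occupied ports. Let $D$ be a disk of radius $0$ which is a path $u,v,w$ of
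centre $v$. Then $F(D)$ carries the states $1,2,1$. The two outer states are
wrong if $D$ was cut out of a long line, so $D\mapsto F(D)$ does not induce
$F$. Intersecting over all the graphs that have the disk $D$ erases these two
states. It leaves the path and the state $2$ on $v$, which is the piece one
would have written by hand.

\subsection{Causal is localizable}\label{subsec:main}

Call a function $f$ from $\Dr$ to $\Gs$ {\em sound} if
$f(G^r_v)\subseteq F(G)$ for all $G$ and $v\in G$. By (\ref{eq:cut}), a disk
$D$ of centre $v$ satisfies $D^r_v=D$. Taking $G=D$, and then using
(\ref{eq:ante}), we see that every sound $f$ satisfies
\begin{equation}\label{eq:key}
f(D)\subseteq F(D),\qquad\textrm{hence}\qquad
x\in f(D)\ \Rightarrow\ \emptyset\neq a(x)\subseteq V(D).
\end{equation}
This observation serves in both directions.

\begin{theorem}[Structure]\label{th:structure}
The causal dynamics over $\Gs$ are exactly the localizable ones. Causality with
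radius $r$ yields a local rule of radius $r$, and a local rule of radius $r$
yields causality with radius $2r+1$.
\end{theorem}

\begin{proof}
$[\Rightarrow]$ Let $F$ be causal with radius $r$ and bound $b$. For $D\in\Dr$
of centre $v$, put
\begin{equation}\label{eq:rule}
f(D)=\bigcap_{H\,:\,H^r_v=D}F(H).
\end{equation}
The family is non-empty, so $f(D)$ is a graph. The function $f$ is sound,
because $F(G)$ is one of the terms of $f(G^r_v)$.

\step{Consistency} Both $f(G^r_u)$ and $f(G^r_v)$ lie in the graph $F(G)$.

\step{Freshness} By (\ref{eq:key}), a vertex common to all the $f(D^{(i)})$ has
an antecedent, and this antecedent is common to all the $D^{(i)}$.

\step{Boundedness} By (\ref{eq:key}), each vertex of $f(D)$ is a vertex of
$F(D)$ with an antecedent in $D$. There are at most $bN$ of those.

\step{Conjugacy} As $H$ runs through the graphs with disk $D$ at $v$, $RH$ runs
through the graphs with disk $RD$ at $R(v)$. So, with $R'$ a conjugate of $R$
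for $F$,
$$f(RD)=\bigcap_H F(RH)=\bigcap_H R'F(H)=R'f(D).$$

\step{Union} Let $x\in F(G)$. By (\ref{eq:ante}) it has an antecedent $v\in G$.
Whenever $H^r_v=G^r_v$, uniform continuity gives
$F(G)_x=F(H)_x\subseteq F(H)$. Therefore
$$F(G)_x\subseteq f(G^r_v).$$
Since the $F(G)_x$ cover $F(G)$ and $f$ is sound, $f$ induces $F$.

\smallskip
\noindent $[\Leftarrow]$ Let $F$ be induced by a local rule $f$ of radius $r$
and bound $b$. Then $f$ is sound. For $v\in G$, gather the pieces produced near
$v$:
$$P(G,v)=\bigcup_{u\in G^r_v}f(G^r_u)\ \subseteq\ F(G).$$
Let $v\in a(x)$. If $x\in f(G^r_u)$, then $v\in G^r_u$ by (\ref{eq:key}), that
is $u\in G^r_v$. So $P(G,v)$ includes every piece in which $x$ occurs, and
$$F(G)_x=P(G,v)_x.$$

\step{Boundedness} In particular every $x\in F(G)$ with antecedent $v$ lies in
$P(G,v)$, which has at most $bN$ vertices.

\step{Uniform continuity} The disk $K=G^{2r+1}_v$ contains $G^r_u$ for all
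$u\in G^r_v$, including $u=v$. By (\ref{eq:cut}), $P(G,v)=P(K,v)$. Thus
$F(G)_x=P(K,v)_x$ depends on $G$ only through $K$.\qed
\end{proof}

\begin{remark}
The theorem assumes that $F$ is a dynamics. As noted in \cite{AD}, this is
automatic when $F$ is induced by a local rule $f$. For conjugacy,
$F(RG)=\bigcup_{v\in G}f(R(G^r_v))=R'F(G)$. For freshness, a vertex common to
all the $F(G^{(i)})$ lies in $f(D^{(i)})$ for some disk $D^{(i)}$ of each
$G^{(i)}$, and these disks share a vertex by freshness of $f$.
\end{remark}

\section{Optimality}\label{sec:opt}

Formula (\ref{eq:rule}) makes sense for any dynamics and any radius. It
succeeds as soon as some bounded function does, even one that ignores the
axioms on names.

\begin{proposition}[Largest local rule]\label{prop:largest}
Suppose that a dynamics $F$ is induced by a bounded function $g$ from $\Dr$ to
$\Gs$. Then the function $f$ given by (\ref{eq:rule}) with the same radius $r$
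is a local rule inducing $F$, and $g(D)\subseteq f(D)$ for all $D$.
\end{proposition}

\begin{proof}
We have $g(D)\subseteq F(H)$ whenever $H^r_v=D$, so $g(D)\subseteq f(D)$. As
$f$ is sound, it induces $F$ too. It is bounded because $f(D)\subseteq F(D)$,
which is a union of at most $N$ values of $g$. Its consistency, freshness and
conjugacy were proved above without using causality.\qed
\end{proof}

In the other direction, the loss in the radius is unavoidable.

\begin{proposition}[Sharpness of the radius]\label{prop:sharp}
For every $r$, some dynamics is induced by a local rule of radius $r$ but is
not causal with radius $2r$.
\end{proposition}

\begin{proof}
Take $\pi=2$, $\Sigma=\{0,1\}$ and $\Delta$ a singleton. Write $s(u)=w$ when
$(u\port 2,w\port 1)$ is an edge, so that $s$ is a partial injection. Let
$F(G)$ have the vertices and edges of $G$, and give $x$ the state
$\sigma(s^{-(2r+1)}(x))$ if this is defined, and no state otherwise. Since $F$
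preserves vertex sets and commutes with isomorphisms, it is a dynamics, with
$a(x)=\{x\}$.

\step{Local rule} Let $g(G^r_u)$ consist of $G_u$ without the state of $u$,
together with the vertex $s^{r+1}(u)$ in state $\sigma(s^{-r}(u))$ when both
are defined. All of this can be read off $G^r_u$. The function $g$ is bounded
and induces $F$, so Proposition \ref{prop:largest} applies.

\step{Radius} Let $G$ be a two-sided infinite $s$-orbit with all states $0$,
and $x\in G$. Changing the state of $s^{-(2r+1)}(x)$ changes $F(G)_x$ but not
$G^{2r}_x$.\qed
\end{proof}

Thus the radius $2r$ that appears in the proof in \cite{AD} should be read as
$2r+1$. The statement of the theorem there is unaffected.

\section{Summary and future work}\label{sec:summary}

\noindent {\em Summary.} The structure theorem follows from the intersection
(\ref{eq:rule}) and the inclusion $f(D)\subseteq F(D)$. Three parts of the
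original passage from causality to a local rule are no longer needed:
\begin{itemize}
\item the codynamics identity $R\circ a=a\circ R'$, and the computation with
$a^{-1}$ that turns it into conjugacy;
\item the proof that a piece computed from a disk agrees with the image of the
whole graph, which now holds by definition;
\item the comparison of $F$ with the function induced by $f$ at present and at
absent vertices, which reduces to the inclusion $F(G)_x\subseteq f(G^r_v)$.
\end{itemize}
Each of the two causality conditions is used once, and neither is needed for
consistency, freshness or conjugacy. For the converse, the union $P(G,v)$
already serves in \cite{AD} to count descendants. Here it gives uniform
continuity as well, so the sets of centres that produce $x$ in two different
graphs need not be introduced and matched. The one cost is that our pieces are
larger, with at most $bN$ vertices against $b(\pi+1)$ for the rule of
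\cite{AD}. The theorem asks only that some bound exist.

\smallskip
\noindent {\em Future work.} Intersections rely on vertices having names. It
would be interesting to know whether they can also shorten the proof of
\cite{AMN}, where graphs are taken modulo isomorphism. Also, the freshness of
$F$ enters our proof only through (\ref{eq:ante}). That line is therefore the
one to examine for the question, raised in \cite{AD}, of requiring freshness
for pairs of graphs only.

\end{document}
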